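\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype,parskip,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\obj}{\mathrm{Obj}}
\newcommand{\eobj}{\widehat{\mathrm{Obj}}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Pricing in Shared Vehicle Systems:\\ The Approximation Guarantee from One Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a shared vehicle system with $n$ stations and $m$ vehicles, fixed prices computed from a convex flow relaxation earn at least an $m/(m+n-1)$ fraction of the reward of the best state-dependent policy. This is the main theorem of Banerjee, Freund, and Lykouris. We prove it, for all concave reward curves, from one equation: the definition of stationarity, with each ride indexed by the positions of the $m-1$ vehicles that do not move. Summing over this index shows that the relaxation is an upper bound. Holding it fixed gives the exact reward of the fixed prices. The proof uses no queueing theory and computes no availabilities. A weighted form of the equation covers unbalanced demand, rebalancing controls, and travel times. It also leads to a short proof of the recent tight guarantee of Elmachtoub and Shi.
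\end{abstract}

\section{Introduction}

Every ride in a bike-, scooter-, or car-sharing system relocates a vehicle. The price of one trip therefore affects which customers can be served later, throughout the network. An optimal policy may have to react to the positions of all vehicles, and there are far too many such configurations to list.

Banerjee, Freund, and Lykouris~\cite{BFL} showed that little is lost by ignoring these positions. Their policy maximizes reward as if a vehicle were always at hand, subject to accepted demand entering and leaving each station at equal rates. With $n$ stations and $m$ vehicles, it is within a factor $1+(n-1)/m$ of optimal. The analysis passes through the Gordon--Newell theorem, a system with infinitely many vehicles, and a comparison of normalizing constants. The purpose of this paper is to derive the guarantee directly from the definition of a steady state.

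\subsection{Outline of Contributions}

Section~\ref{sec:main} proves the main theorem, \cite[Theorem~15]{BFL}, with the same policy, benchmark, objectives, and constant. The proof consists of two lemmas of a few lines each. It relies only on Jensen's inequality and the size of the state space, and it is independent of the later sections.

Those sections show that the simplification carries over to the wider framework. Section~\ref{sec:travel} treats unbalanced demand and travel times, and recovers \cite[Theorem~18]{BFL} without couplings or tail bounds. Section~\ref{sec:apps} treats redirection, constrained prices, and multiple objectives, and ends with the guarantee of Elmachtoub and Shi~\cite{ES}. Our contribution lies in the proofs; we claim no new approximation ratio.

\subsection{Technical Contributions}

The shortest earlier proof that we know is sketched in a remark after Theorem~15 of~\cite{BFL}. It adds Jensen's inequality to the throughput argument of Waserhole and Jost~\cite{WJ}, and rests on three separately established facts:
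\begin{enumerate}
\item Under any policy, steady-state flow is conserved at each station.
\item Under balanced demand, the uniform distribution on configurations is stationary.
\item Under that distribution, each station is nonempty with probability $m/(m+n-1)$, which can then be factored out of the objective.
\end{enumerate}
When rides are indexed by the vehicles that stay behind, the first two facts become two readings of the same equation. The third is no longer needed, because the objective is a sum of identical terms, one for each configuration of $m-1$ vehicles.

For balanced pricing, our proof is thus a compression of that argument and not an unrelated route: both use Jensen's inequality, the uniform distribution, and the number of configurations. The saving is larger for unbalanced demand and travel times, which that argument does not reach. There, one weighted identity replaces the appeals in~\cite{BFL} to product-form theorems, the infinite-vehicle limit, stochastic domination, and Chernoff bounds.

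\subsection{Related Work}

Fixed prices turn a shared vehicle system into a closed queueing network of the kind solved by Gordon and Newell~\cite{GN} and Baskett et al.~\cite{BCMP}. The uniform distribution of a balanced network appears in Whitt~\cite{Whitt}. Waserhole and Jost~\cite{WJ} used it to obtain the ratio $m/(m+n-1)$ for throughput, and theirs is the work closest to ours.

Two later papers revisit the guarantee. Benjaafar and Shen~\cite{BS} derive it from a known recursion between the availabilities with $m$ and $m-1$ vehicles. With travel times, they obtain a bound somewhat sharper than our Theorem~\ref{thm:travel}. Elmachtoub and Shi~\cite{ES} determine the exact worst-case ratio between static and dynamic pricing. They start from the product form and minimize a ratio of normalizing constants using three monotonicity properties. We use their policy, and replace the minimization by one division of power series.

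The tools we use have a long history. Grouping transitions by the particles that do not move underlies partial balance~\cite{Kelly}, and Hermon and Salez~\cite{HS} use this grouping to compare a zero-range process with a single random walk. Lemma~\ref{lem:weights} is the classical product form, together with the identity behind mean value analysis~\cite{RL}. Lemma~\ref{lem:theta}(i) is a balanced job bound in the sense of Zahorjan et al.~\cite{ZSEG}; its double count is the one encoded by the bipartite graph in~\cite{BFL}. Inequality~\eqref{eq:quad} is a comparison with an open network, of the type studied in~\cite{Whitt}. We prove everything that we need from these sources.

\section{Preliminaries}\label{sec:model}

We use the model and terminology of~\cite{BFL}.

\subsection{Basic Setting}

There are $n\ge1$ nodes (stations) and $m\ge1$ units (vehicles). Let
\[
\cS_k=\Big\{\x\in\mathbb{N}_0^n:\sum_i x_i=k\Big\},\qquad |\cS_k|=\binom{k+n-1}{k}.
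\]
The state $\x\in\cS_m$ lists the number of units at each node, and $e_i$ denotes the $i$th unit vector. Customers who want to travel from $i$ to $j$ arrive at Poisson rate $\phi_{ij}\ge0$. A price is described by its \emph{quantile}, the fraction of customers who accept it.

A \emph{policy} chooses quantiles $q_{ij}(\x)\in[0,1]$, with $q_{ij}(\x)=0$ when $x_i=0$. Rides from $i$ to $j$ then occur at rate $\phi_{ij}q_{ij}(\x)$, and take the state instantly to $\x-e_i+e_j$. A matrix $\q\in[0,1]^{n\times n}$ defines the \emph{state-independent} policy $q_{ij}(\x)=q_{ij}\mathbf{1}\{x_i>0\}$.

A distribution $\pi$ on $\cS_m$ is \emph{stationary} if every function $h:\cS_m\to\R$ has mean drift zero under $\pi$. For indicator functions these are the usual balance equations, and the general case follows from them by linearity.

\subsection{Objectives}

An objective is given by concave \emph{reward curves} $R_{ij}:[0,1]\to\R$ with $R_{ij}(0)=0$. Here $R_{ij}(q)$ is the expected reward from a customer who is offered quantile $q$. Throughput, welfare, and revenue under regular value distributions are the standard examples. A policy with stationary distribution $\pi$ earns
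\[
\obj_m=\sum_{\x\in\cS_m}\pi(\x)\sum_{i,j}\phi_{ij}R_{ij}\big(q_{ij}(\x)\big).
\]
Let $\opt_m$ be the supremum of $\obj_m$ over all policies and all their stationary distributions. Rejecting every customer shows that $\opt_m\ge0$.

For each state-independent policy that we analyze, we exhibit a stationary distribution and evaluate $\obj_m$ there. In~\cite{BFL} this distribution is taken to be unique, in which case the two conventions agree. Appendix~\ref{app:irr} discusses the reducible case.

\subsection{The Elevated Flow Relaxation}

A nonnegative matrix $(f_{ij})$ is a \emph{circulation} if $\sum_j f_{ji}=\sum_j f_{ij}$ for every $i$. Quantiles $\q$ are \emph{balanced} if $(\phi_{ij}q_{ij})$ is a circulation. Comparing coefficients of each $\psi_i$ shows that this is equivalent to
\begin{equation}\label{eq:bal}
\sum_{i,j}\phi_{ij}q_{ij}\,(\psi_j-\psi_i)=0\qquad\text{for all }\psi\in\R^n.
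\end{equation}
The \emph{elevated flow relaxation} \cite[Algorithm~1]{BFL} maximizes
\[
\eobj(\q)=\sum_{i,j}\phi_{ij}R_{ij}(q_{ij})
\]
over balanced $\q\in[0,1]^{n\times n}$. We write $\widetilde\q$ for an optimal solution.

\section{The Approximation Guarantee}\label{sec:main}

A ride moves one unit and leaves the others in some configuration $\y\in\cS_{m-1}$. A ride from $i$ to $j$ is thus a transition $\y+e_i\to\y+e_j$, and each state with $x_i>0$ equals $\y+e_i$ for exactly one $\y$. Stationarity of $\pi$ therefore means that, for every $h$,
\begin{equation}\label{eq:stat}
\sum_{\y\in\cS_{m-1}}\ \sum_{i,j}\pi(\y+e_i)\,\phi_{ij}\,q_{ij}(\y+e_i)\,\big[h(\y+e_j)-h(\y+e_i)\big]=0 .
\end{equation}

\begin{lemma}[summing over $\y$]\label{lem:upper}
$\opt_m\le\eobj(\widetilde\q)$.
\end{lemma}
\begin{proof}
Take any policy with stationary distribution $\pi$, and let
\[
\bar q_{ij}=\EE_{\x\sim\pi}[q_{ij}(\x)]=\sum_{\y}\pi(\y+e_i)\,q_{ij}(\y+e_i).
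\]
For $h(\x)=\sum_i\psi_ix_i$, Equation~\eqref{eq:stat} is Equation~\eqref{eq:bal} for $\bar\q$. So $\bar\q$ is balanced, and Jensen's inequality gives $\obj_m\le\eobj(\bar\q)\le\eobj(\widetilde\q)$.
\end{proof}

\begin{lemma}[fixing $\y$]\label{lem:lower}
If $\q$ is balanced, then $\obj_m(\q)=\frac{m}{m+n-1}\,\eobj(\q)$.
\end{lemma}
\begin{proof}
Take $\pi\equiv1/|\cS_m|$. For each $\y$, the inner sum in~\eqref{eq:stat} vanishes by~\eqref{eq:bal} with $\psi_i=h(\y+e_i)$. So $\pi$ is stationary, and
\[
\obj_m(\q)=\sum_{\y\in\cS_{m-1}}\sum_{i,j}\pi(\y+e_i)\,\phi_{ij}R_{ij}(q_{ij})
=\frac{|\cS_{m-1}|}{|\cS_m|}\,\eobj(\q)=\frac{m}{m+n-1}\,\eobj(\q).\qedhere
\]
\end{proof}

\begin{theorem}[approximation guarantee for pricing, {\cite[Theorem~15]{BFL}}]\label{thm:main}
For any concave reward curves, an optimal solution $\widetilde\q$ of the elevated flow relaxation satisfies
\[
\obj_m(\widetilde\q)\ge\frac{m}{m+n-1}\,\opt_m .
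\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:lower} to $\widetilde\q$, and then Lemma~\ref{lem:upper}.
\end{proof}

\section{Incorporating Unbalanced Demand and Travel Times}\label{sec:travel}

Lemma~\ref{lem:lower} works because the transitions that share a configuration $\y$ carry a circulation. In more general networks, we choose $\pi$ so that this remains true.

\subsection{Bounding Availability}

Let $V$ consist of the $n$ nodes and finitely many \emph{links}, which hold units in transit. Now $\cS_k$ denotes the placements of $k$ units on $V$. In a \emph{static network}, a unit moves from $u$ to $v$ at rate $\lambda_{uv}g_u(x_u)$, where $g_u(k)=\min\{k,1\}$ at nodes and $g_u(k)=k$ at links.

Call a nonzero vector $\av\in\R_{\ge0}^V$ \emph{balancing} if $(a_u\lambda_{uv})$ is a circulation and $a_i\le1$ at every node. Given such a vector, define (with $0^0=1$)
\[
w(\x)=\prod_{\text{nodes }i}a_i^{x_i}\prod_{\text{links }\ell}\frac{a_\ell^{x_\ell}}{x_\ell!},\qquad
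Z_k=\sum_{\x\in\cS_k}w(\x)>0,\qquad
\theta=\frac{Z_{m-1}}{Z_m}.
\]
Let $\sigma\le n$ be the sum of $\av$ over nodes, and $\rho$ its sum over links. Let $\X\in\cS_m$ and $\Y\in\cS_{m-1}$ be random, each with probabilities proportional to $w$.

\begin{lemma}[fixing $\y$, with weights]\label{lem:weights}
The law of $\X$ is stationary. For every $v\in V$ and every function $F$,
\begin{equation}\label{eq:shift}
\EE\big[g_v(X_v)F(\X)\big]=\theta a_v\,\EE\big[F(\Y+e_v)\big].
\end{equation}
In particular, $\PP[X_i>0]=\theta a_i$ at nodes and $\EE[X_\ell]=\theta a_\ell$ at links.
\end{lemma}
\begin{proof}
By the definition of $w$,
\[
\PP[\X=\y+e_v]\;g_v(y_v+1)=\theta a_v\,\PP[\Y=\y].
\]
Multiplying by $F(\y+e_v)$ and summing over $\y$ gives~\eqref{eq:shift}. By the same equality, the mean drift of $h$ is
\[
\theta\sum_{\y}\PP[\Y=\y]\sum_{u,v}a_u\lambda_{uv}\big[h(\y+e_v)-h(\y+e_u)\big].
\]
Each inner sum vanishes because $(a_u\lambda_{uv})$ is a circulation.
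\end{proof}

\begin{lemma}[counting the parked units]\label{lem:theta}
Let $\av$ be balancing.
\begin{enumerate}
\item[(i)] If $\rho=0$, then $\theta\ge\dfrac{m}{m+\sigma-1}\ge\dfrac{m}{m+n-1}$.
\item[(ii)] If $\rho\le m$, then $\theta\ge\max\Big\{1-\sqrt{n/m},\ \dfrac{m-\rho}{m-\rho+n}\Big\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K(\x)$ be the number of units at nodes, so that $\EE K(\X)=m-\theta\rho$. Applying~\eqref{eq:shift} with $v=i$ and $F(\x)=x_i$, and summing over nodes, gives
\begin{equation}\label{eq:count}
m-\theta\rho=\theta\sum_i a_i\,\EE[Y_i+1]\le\theta\big(\EE K(\Y)+\sigma\big).
\end{equation}
Since $K(\Y)\le m-1$, this proves (i).

For (ii), apply~\eqref{eq:shift} with $F=K$ and sum over links. As $k(m-k)$ is concave in $k$,
\[
\theta\rho\,\EE K(\Y)=\EE\big[(m-K(\X))K(\X)\big]\le\theta\rho\,\EE K(\X).
\]
Hence $\EE K(\Y)\le m-\theta\rho$ if $\rho>0$, and this is trivially true if $\rho=0$. Substituting in~\eqref{eq:count},
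\begin{equation}\label{eq:quad}
(1-\theta)(m-\theta\rho)\le n\theta .
\end{equation}
We may assume $\theta<1$. Then $m-\theta\rho\ge m(1-\theta)$ gives the first bound, and $m-\theta\rho\ge m-\rho$ gives the second.
\end{proof}

\subsection{Pricing with Travel Times}\label{ssec:travel}

Suppose that a ride from $i$ to $j$ spends an exponential time with mean $\tau_{ij}>0$ on a link $ij$, and that policies may observe the links. This is the model analyzed in~\cite{BFL}, where other travel-time distributions are handled by citing insensitivity; we do not revisit that step. State-independent quantiles $\q$ give the static network with
\[
\lambda_{i,ij}=\phi_{ij}q_{ij},\qquad \lambda_{ij,j}=1/\tau_{ij},
\]
and all other rates zero.

Let $L(\q)=\sum_{i,j}\phi_{ij}\tau_{ij}q_{ij}$, and fix $\varepsilon\in[0,1)$. Algorithm~2 of~\cite{BFL} finds a maximizer $\q'$ of $\eobj$ among balanced quantiles with $L(\q')\le m$. It returns $\widetilde\q=(1-\varepsilon)\q'$ if $L(\q')\ge(1-\varepsilon)m$, and $\widetilde\q=\q'$ otherwise.

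\begin{theorem}[approximation guarantee with travel times]\label{thm:travel}
For any concave reward curves,
\[
\obj_m(\widetilde\q)\ge(1-\varepsilon)\max\Big\{1-\sqrt{n/m},\ \frac{\varepsilon m}{\varepsilon m+n}\Big\}\,\opt_m .
\]
\end{theorem}
\begin{proof}
Take any policy in steady state, with mean quantiles $\bar\q$. Zero drift of $x_{ij}$ says that link $ij$ holds $\phi_{ij}\tau_{ij}\bar q_{ij}$ units on average, so $L(\bar\q)\le m$. Zero drift of each $x_i$ then says that $\bar\q$ is balanced. By Jensen's inequality, $\opt_m\le\eobj(\q')$. Concavity and $R_{ij}(0)=0$ now give $\eobj(\widetilde\q)\ge(1-\varepsilon)\opt_m$.

For the policy $\widetilde\q$, the vector with $a_i=1$ and $a_{ij}=\phi_{ij}\tau_{ij}\widetilde q_{ij}$ is balancing, and $\rho=L(\widetilde\q)\le(1-\varepsilon)m$. Lemma~\ref{lem:weights} gives $\obj_m(\widetilde\q)=\theta\,\eobj(\widetilde\q)$, and Lemma~\ref{lem:theta}(ii) bounds $\theta$.
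\end{proof}

To recover \cite[Theorem~18]{BFL}, take $m\ge100$, $s=\sqrt{m\ln m}$, and $\varepsilon=2s/m$. The ratio stated there is $(1-\varepsilon)\big(\frac{s}{s+n-1}-\frac3s\big)$. Ours is at least $(1-\varepsilon)\frac{2s}{2s+n}$. This is larger, since $\frac{2s}{2s+n}$ is at least $\frac{s}{s+n-1}$ for $n\ge2$, and at least $1-\frac1{2s}$ for $n=1$. With $\varepsilon=0$, we get the ratio $1-\sqrt{n/m}$ for every $m$.

\section{Applications}\label{sec:apps}

In Sections~\ref{ssec:controls} and~\ref{ssec:constrained}, rides are instantaneous and $\gamma=m/(m+n-1)$. We assume that each relaxation has positive value. The state-independent controls below give static networks in which node $i$ earns reward at some rate $B_i$ whenever it is nonempty. By Lemmas~\ref{lem:weights} and~\ref{lem:theta}(i), any balancing vector $\av$ yields
\begin{equation}\label{eq:recipe}
\obj_m=\theta\sum_i a_iB_i,\qquad\theta\ge\gamma .
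\end{equation}

\subsection{Controls Beyond Pricing}\label{ssec:controls}

Write $\inn_j=\sum_i\phi_{ij}q_{ij}$ and $\out_j=\sum_k\phi_{jk}q_{jk}$. The relaxations of \cite[Section~5.1]{BFL} have additional variables $z_{jk}\ge0$, with $z_{jj}=0$. These determine probabilities $r_{jk}$ for $k\ne j$, where $0/0=0$, and we put $r_{jj}=1-\sum_{k\ne j}r_{jk}$.

\paragraph{Supply redirection.}
A unit that completes a ride at $j$ may be sent on to $k$ at cost $c_{jk}$, and $z_{jk}$ is the rate of such moves. The relaxation maximizes $\eobj(\q)-\sum_{j,k}c_{jk}z_{jk}$ subject to
\[
\inn_j+\sum_kz_{kj}=\out_j+\sum_kz_{jk},\qquad\sum_kz_{jk}\le\inn_j\qquad\text{for all }j.
\]
The steady-state means of any policy are feasible. The equality is zero drift of $x_j$, and the inequality holds because each redirection follows a ride. By Jensen's inequality, the relaxation is an upper bound.

Given an optimal solution, redirect with probabilities $r_{jk}=z_{jk}/\inn_j$. Then $\lambda_{ik}=\sum_j\phi_{ij}q_{ij}r_{jk}$. Row $k$ of this matrix sums to $\out_k$, and column $k$ sums to $\inn_k-\sum_jz_{kj}+\sum_jz_{jk}=\out_k$. So $\av=\mathbf 1$ is balancing. Charging each redirection to the origin of the preceding ride makes $\sum_iB_i$ the value of the relaxation, and~\eqref{eq:recipe} gives the ratio $\gamma$.

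\paragraph{Supply redirection without prices.}
Now each ride earns a fixed reward $I_{ij}$, and every customer who finds a unit is served. The previous relaxation, with $R_{ij}(q)=qI_{ij}$ and the constraint $q_{ij}=q_i$, is an upper bound for the same reasons. Use the same probabilities $r_{jk}$, so that $\lambda_{ik}=\sum_j\phi_{ij}r_{jk}$. This matrix need not be a circulation. However, the previous calculation shows that $a_i=q_i$ is balancing and that $\sum_ia_iB_i$ is the value of the relaxation. The ratio is again $\gamma$.

\paragraph{Demand redirection.}
A customer at $j$ may be served from a neighboring node $k$. Here $z_{jk}$ is the rate of such matches, and it is zero for non-neighbors. The relaxation maximizes $\eobj(\q)$ subject to
\[
\inn_j+\sum_kz_{jk}=\out_j+\sum_kz_{kj},\qquad\sum_kz_{kj}\le\inn_j\qquad\text{for all }j.
\]
The equality is zero drift of $x_j$. Given the equality, the inequality is equivalent to $\sum_kz_{jk}\le\out_j$, which every policy satisfies. So the relaxation is again an upper bound.

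Match with probabilities $r_{jk}=z_{jk}/\out_j$. Then $\lambda_{ki}=\sum_jr_{jk}\phi_{ji}q_{ji}$. Column $k$ sums to $\inn_k$, and row $k$ sums to $\out_k-\sum_jz_{kj}+\sum_jz_{jk}=\inn_k$. So $\av=\mathbf 1$ is balancing. The rates $B_k=\sum_{j,i}r_{jk}\phi_{ji}R_{ji}(q_{ji})$ sum to $\eobj(\q)$, and the ratio is $\gamma$.

\subsection{Constrained and Multi-Objective Pricing}\label{ssec:constrained}

\paragraph{Point prices.}
Suppose that quantiles may depend on the origin but not on the destination. The average $\bar\q$ in Lemma~\ref{lem:upper} inherits this property. Theorem~\ref{thm:main} therefore holds with the restriction imposed on both the relaxation and the benchmark.

\paragraph{Discrete prices.}
Suppose further that each optimal quantile $q_i$ must be rounded to some $q_i^-\in[q_i/\alpha,q_i]$, where $\alpha\ge1$. Take $a_i=q_i/(\alpha q_i^-)$, or $a_i=1$ if $q_i=0$. This vector is balancing, and concavity gives $a_iR_{ij}(q_i^-)\ge R_{ij}(q_i)/\alpha$. By~\eqref{eq:recipe}, the ratio is $\gamma/\alpha$.

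\paragraph{Several objectives.}
Suppose that a second objective with concave reward curves must be at least $c$, and add the corresponding elevated constraint to the relaxation. By Jensen's inequality, the average $\bar\q$ of any feasible policy satisfies it. Lemma~\ref{lem:lower} applies to both objectives, so the solution earns at least $\gamma\,\opt_m$ in the first and at least $\gamma c$ in the second.

\subsection{The Tight Guarantee for State-Independent Prices}

Elmachtoub and Shi~\cite{ES} obtain a better guarantee by allowing unbalanced prices, and show that it is tight. We prove the guarantee in the model of Section~\ref{ssec:travel}; for tightness and general travel-time distributions, see their paper. We need a standard log-concavity property of the series
\[
Z(t)=\sum_{k\ge0}Z_kt^k=e^{\rho t}\prod_{\text{nodes }i}(1-a_it)^{-1}.
\]

\begin{lemma}[log-concavity]\label{lem:lc}
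$Z_{k-1}\le\theta Z_k$ for $1\le k\le m$.
\end{lemma}
\begin{proof}
Call a sequence $(c_k)_{k\ge0}$ log-concave if $c_jc_k\ge c_{j-1}c_{k+1}$ for $0\le j\le k$, where $c_{-1}=0$. For a positive sequence it suffices to check $j=k$. The coefficients of $e^{\rho t}$ are log-concave. Multiplying by $(1-at)^{-1}$ with $a>0$ gives positive coefficients $d_k=c_k+ad_{k-1}$, and
\[
d_k^2-d_{k-1}d_{k+1}=d_kc_k-d_{k-1}c_{k+1}=\sum_{j=0}^ka^{k-j}(c_jc_k-c_{j-1}c_{k+1})\ge0 .
\]
By induction $(Z_k)$ is log-concave, so $Z_{k-1}/Z_k$ is nondecreasing.
\end{proof}

\begin{theorem}[guarantee for the best state-independent prices, \cite{ES}]
Let $\nu=\min\{m,n\}$ and $W(t)=\sum_kW_kt^k=e^{(m-\nu)t}(1-t)^{-\nu}$. For any policy with nonnegative steady-state reward, some state-independent policy earns at least a fraction $W_{m-1}/W_m$ of that reward. Without travel times, the fraction is at least $m/(m+\nu-1)$.
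\end{theorem}
\begin{proof}
Let $\pi$ be the stationary distribution of the given policy, and put $a_v=\EE_\pi[g_v(x_v)]$. Following~\cite{ES}, let $q_{ij}=\EE_\pi[q_{ij}(\x)\mid x_i>0]$, or $q_{ij}=0$ if $a_i=0$. In the static network of $\q$, the products $a_u\lambda_{uv}$ are the steady-state flows of the given policy. Zero drift of each $x_v$ thus shows that $\av$ is balancing. Since $g_v(k)\le k$, we have $\sigma+\rho\le m$, and so $\sigma\le\nu$.

By Jensen's inequality, the given policy earns at most $\sum_{i,j}a_i\phi_{ij}R_{ij}(q_{ij})$. By Lemma~\ref{lem:weights}, $\q$ earns $\theta$ times this sum. Without travel times, Lemma~\ref{lem:theta}(i) finishes the proof. With travel times, consider
\[
\frac{W(t)}{Z(t)}=\exp\Big((m-\rho-\sigma)\,t+\sum_{k\ge2}\Big(\nu-\sum_{\text{nodes }i}a_i^k\Big)\frac{t^k}{k}\Big).
\]
The exponent has nonnegative coefficients, so the coefficients $H_k$ of this series are nonnegative too. By Lemma~\ref{lem:lc},
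\[
W_{m-1}=\sum_{k=1}^mH_{m-k}Z_{k-1}\le\theta\sum_{k=0}^mH_{m-k}Z_k=\theta\,W_m .\qedhere
\]
\end{proof}

\section{Conclusions}

The transitions of the $m$-unit system split into copies of the station network, one for each configuration of $m-1$ units. Adding up the copies turns any policy into a solution of the relaxation. Placing the same balanced solution on every copy turns it back into a policy in steady state. The ratio $m/(m+n-1)$ is the number of copies divided by the number of states.

The argument needs every copy to be complete, so that a unit can always be left at its destination. Finding an equally direct analysis for stations with limited docking space is a natural next question.

\appendix

\section{Irreducibility}\label{app:irr}

An optimal solution of the relaxation can disconnect the network. For example, maximize throughput with unit demand on the cycle $1\to2\to3\to4\to1$ and on the path $1\to5\to4$. Both cycles need the arc $4\to1$, so the optimum uses only the longer one, and units placed at node $5$ never move. Hence Theorem~\ref{thm:main} cannot hold for every initial placement. There are two remedies.

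The first is to choose the placement, as Waserhole and Jost~\cite{WJ} do. Lemma~\ref{lem:lower} makes no connectivity assumption, so a uniformly random initial state attains the guarantee in expectation at all times. By averaging, some fixed initial state attains it in the long run.

The second is to perturb the prices, as in \cite[Appendix~A]{BFL}. Assume, as is done there, that the arcs with $\phi_{ij}>0$ form a strongly connected graph. Every such arc lies on a cycle. Sending a small flow around each of these cycles gives balanced quantiles $\q^\circ$ that are positive on every arc. For $\delta\in(0,1)$, the quantiles $\q^\delta=(1-\delta)\widetilde\q+\delta\q^\circ$ are balanced and allow any unit to reach any node, so their stationary distribution is unique. By concavity and Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\obj_m(\q^\delta)\ge\frac{m}{m+n-1}\Big((1-\delta)\,\opt_m+\delta\,\eobj(\q^\circ)\Big).
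\]
This holds from every initial state, and the right-hand side tends to the bound of Theorem~\ref{thm:main} as $\delta\to0$.

\end{document}
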